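\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\sst}{\mathbf{sst}}
\newcommand{\hosst}{\mathbf{host}}
\newcommand{\HZ}{\mathbf{H}\mathbb{Z}}
\newcommand{\HQ}{\mathbf{H}\mathbb{Q}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Dt}{\Delta_{\mathrm{top}}}
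\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short construction of homotopy semi-topologization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krishna and Park that Friedlander--Walker semi-topologization induces a triangulated endo-functor of $\SH(\C)$. The geometric step consists of bounding a single cycle, by means of one resolution of singularities and one \v{C}ech nerve. The proof also shows that the endo-functor agrees with semi-topologization on every B.G. bispectrum, with no $\A^1$-invariance or $\Omega_T$-condition. We recover the applications to semi-topological $K$-theory, morphic cohomology and cobordism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our purpose is to simplify the proof of the main theorem of Krishna and Park \cite{KP}, which turns the semi-topologization $E\mapsto E^{\sst}$ of Friedlander and Walker \cite{FW0} into an endo-functor of $\SH(\C)$. The difficulty is that $E^{\sst}$ is assembled from values of $E$ on singular varieties. These values are defined by a non-filtered colimit, over which one has no homotopical control. So one has to show that they do not matter. We collect standard facts in \S\ref{sec:recall}, and in \S\ref{sec:acyclic} we give a direct proof of the following form of the recognition principle of \cite{FW2}, \cite[Theorem~11]{FWH}:

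\begin{thm}\label{thm:A}
If a presheaf $F$ of abelian groups on complex varieties vanishes on the smooth ones, then the complex $F(\Dt^\bullet)$ is acyclic.
\end{thm}

In \S\ref{sec:host} we deduce the main theorem by applying one spectral sequence twice:

\begin{thm}\label{thm:B}
There is a triangulated functor $\hosst:\SH(\C)\to\SH(\C)$ with a natural isomorphism $E^{\sst}\simeq\hosst(E)$ for every B.G. bispectrum $E$. In particular, this holds for every $\A^1$-B.G. motivic $\Omega_T$-bispectrum.
\end{thm}

The special case is the theorem of \cite{KP}. The proof there quotes the recognition principle. It then shows that $\sst$ is compatible with smash products, $T$-loops, cofibrations and homotopy cofiber sequences, and that it preserves each of the three conditions defining an $\A^1$-B.G. motivic $\Omega_T$-bispectrum. We prove the recognition principle and omit these further steps: the proof of Theorem~\ref{thm:B} uses no descent or invariance property of $E^{\sst}$. Beyond the foundations of motivic homotopy theory, its inputs are Hironaka's theorem and classical cohomological descent. Related work of Heller, Blanc and Antieau--Heller is discussed in Remarks~\ref{rem:FW} and~\ref{rem:Heller}.

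In \S\ref{sec:rep} and \S\ref{sec:MGL} the same spectral sequence, combined with known theorems on the motivic side, gives the applications made in \cite{KP}:

\begin{thm}\label{thm:C}
The objects $\hosst(\KGL)$ and $\hosst(\HZ)$ represent semi-topological $K$-theory and morphic cohomology. The map $\MGL\to\MGL_{\sst}:=\hosst(\MGL)$ is an isomorphism with finite coefficients. For $X\in\Sm$ and $n\ge0$, there is a strongly convergent spectral sequence
$$E_2^{p,q}=L^{n-q}H^{p-q}(X)\otimes\bL^q\Rightarrow\MGL_{\sst}^{p+q,n}(X),$$
whose differentials vanish rationally.
\end{thm}

\emph{Conventions and notations:} A variety is a reduced separated $\C$-scheme of finite type. Varieties form the category $\Var$, and the smooth ones form $\Sm$. We write $U^{an}$ for the analytic space of $U$, and $C_*(U)$ for the integral singular chain complex of $U^{an}$. Spectra are Bousfield--Friedlander spectra of pointed simplicial sets. The topological and algebraic simplices are $\Dt^\bullet$ and $\Delta^\bullet$, with cofaces $\partial^i$. We put $T=(\P^1,\infty)$, and $\bL=\bigoplus_{q\le0}\bL^q$ is the Lazard ring.

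\section{Recollection of motivic bispectra}\label{sec:recall}

General references for this section are \cite{MV}, \cite{Voevodsky}, \cite{Jardine} and \cite{Hovey}.

\subsection{Two homotopy categories}\label{subsec:two}
A \emph{bispectrum} is a sequence $E=(E_0,E_1,\dots)$ of presheaves of spectra on $\Sm$ with maps $T\wedge E_n\to E_{n+1}$. Giving these maps amounts to giving natural maps $\sigma:E_n(X)\to E_{n+1}(X\times\P^1)$ that become trivial on $X\times\infty$. A map $E\to F$ is an \emph{object-wise equivalence} if every $E_n(X)\to F_n(X)$ is a stable equivalence of spectra.

Let $\sD$ be the homotopy category of bispectra for the object-wise equivalences. The one for the stable motivic equivalences is $\SH(\C)$. Both are triangulated by the suspension $S^1\wedge-$ and the mapping cone sequences. The stable motivic model structure is a left Bousfield localization of the object-wise one, so there is an adjoint pair of triangulated functors
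$$L:\sD\rightleftarrows\SH(\C):R,$$
where $LE=E$ and $E\to RE$ is a stable motivic fibrant replacement. A bispectrum is fibrant if and only if each $E_n$ is motivic fibrant and each $E_n\to\Omega_TE_{n+1}$ is a motivic equivalence (\cite[Theorem~3.4]{Hovey}). We call $E$ \emph{local} if $E\to RE$ is an object-wise equivalence.

For $X\in\Sm$, put $E^{a,b}(X)=\mathrm{Hom}_{\SH(\C)}(\Sigma^\infty X_+,\Sigma_s^{a-2b}\Sigma_T^bE)$. These functors of $E$ jointly detect stable motivic equivalences, and they commute with filtered colimits (see \cite[\S5]{Voevodsky}, \cite[\S2]{Hoyois}). If each $E_n$ is motivic fibrant, then
\begin{equation}\label{eqn:colim}
E^{a,b}(X)=\colim_n\ \pi_{2b-a}\bigl((\Omega_T^{n-b}E_n)(X)\bigr).
\end{equation}
In particular, $E^{2n-q,n}(X)=\pi_q(RE)_n(X)$ for any $E$ and $n\geq 0$.

\subsection{B.G. bispectra}
A presheaf $F$ of spectra on $\Sm$ is \emph{B.G.} if $F(\emptyset)\simeq *$ and $F$ sends Nisnevich squares to homotopy Cartesian squares. It is \emph{$\A^1$-B.G.} if it is moreover $\A^1$-invariant, that is, $F(X)\to F(X\times\A^1)$ is always an equivalence. A bispectrum has one of these properties if all its terms do.

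By the Nisnevich descent theorem, $F$ is B.G. if and only if its Nisnevich fibrant replacement is an object-wise equivalence (\cite[Proposition~3.1.16]{MV}, \cite[Corollary~1.4]{Jardine}). A presheaf is motivic fibrant if and only if it is Nisnevich fibrant and $\A^1$-invariant. The following consequence is well known.

\begin{lem}\label{lem:fib}
A motivic equivalence $F\to F'$ from an $\A^1$-B.G. presheaf to a motivic fibrant one is an object-wise equivalence.
\end{lem}
\begin{proof}
Factor it through a Nisnevich fibrant replacement $F\to F''$. The latter is an object-wise equivalence, so $F''$ is $\A^1$-invariant, hence motivic fibrant. Then $F''\to F'$ is a motivic equivalence of fibrant objects, hence an object-wise one.
\end{proof}

\begin{remk}
This argument works over any noetherian base of finite dimension, and for simplicial presheaves. It yields the descent theorem stated first in \cite[\S1]{KP}. Indeed, given a motivic equivalence $F\to G$ of $\A^1$-B.G. presheaves, choose a fibrant replacement $G\to G'$ and apply the lemma to $F\to G'$ and $G\to G'$. Likewise, an $\A^1$-B.G. bispectrum whose maps $E_n\to\mathbf{R}\Omega_TE_{n+1}$ are motivic equivalences is object-wise equivalent to its level-wise fibrant replacement, which is fibrant. So it is local, and stable motivic equivalences of local bispectra are object-wise.
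\end{remk}

For $U\in\Sm$, let $E^U$ be the bispectrum $X\mapsto E(U\times X)$. The functor $(-)^U$ preserves object-wise equivalences and motivic fibrant presheaves, and it commutes with $\Omega_T$. Hence it preserves fibrant and local bispectra.

\begin{lem}\label{lem:EU}
For a B.G. bispectrum $E$ and $U,X\in\Sm$, there is an isomorphism $(E^U)^{a,b}(X)\simeq E^{a,b}(U\times X)$, natural in $E$, $U$ and $X$.
\end{lem}
\begin{proof}
Put $\Sing E=\diag(E^{\Delta^\bullet})$. For any bispectrum, $E\to\Sing E$ is a level-wise motivic equivalence with $\A^1$-invariant target (\cite[\S2.3]{MV}), and $(\Sing E)^U=\Sing(E^U)$. Here $\Sing E$ is again B.G., because homotopy Cartesian squares of spectra are the homotopy co-Cartesian ones, and $\diag$ is a homotopy colimit. Let $\Sing E\to E'$ be a functorial level-wise motivic fibrant replacement. It is an object-wise equivalence by Lemma~\ref{lem:fib}. Thus $E\to E'$ and $E^U\to(E')^U$ are level-wise motivic equivalences. For $E'$, formula \eqref{eqn:colim} gives the same expression for both sides.
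\end{proof}

\section{Acyclicity on topological simplices}\label{sec:acyclic}

\subsection{Chains that lift}
For a continuous map $Y\to U$, let $Y_\bullet$ be its \v{C}ech nerve, so that $Y_k$ is the $(k+1)$-fold fiber product of $Y$ over $U$. We use cohomological descent in the following form (\cite[(5.3.5)]{Deligne}). If $Y\to U$ is a composite of proper surjections and of maps that admit sections locally on the target, then $H^*(U,A)\to H^*(Y_\bullet,A)$ is an isomorphism for every abelian group $A$.

\begin{lem}\label{lem:lift}
Let $p:Y\to U$ be a morphism of varieties which is an \'etale surjection followed by a proper surjection. Then $C_*(U)/p_*C_*(Y)$ is acyclic.
\end{lem}
\begin{proof}
Let $B$ be the total complex of the double complex $C_*(Y_\bullet)$, and consider
$$B\to p_*C_*(Y)\subset C_*(U).$$
For fixed $m$, the singular $m$-simplices of $Y^{an}_\bullet$ form the \v{C}ech nerve of a map of sets, which is homotopy equivalent to the image of that map. So the first arrow is a quasi-isomorphism. All the spaces involved are triangulable, so their sheaf cohomology is singular cohomology. Cohomological descent with $A=\Q/\Z$ therefore shows that the composite is a quasi-isomorphism. Hence so is the inclusion.
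\end{proof}

\subsection{The vanishing theorem}
Let $M$ be a presheaf on $\Var$ with values in abelian groups, spectra or bispectra. Following \cite{FW0}, put
$$M(\Dt^n)=\colim_{f:\,\Dt^n\to U^{an}}M(U),$$
where $U\in\Var$ and $f$ is continuous. The colimit is filtered, since $\Var$ has finite limits and $U\mapsto U^{an}$ preserves them. As $n$ varies, we get a simplicial object $M(\Dt^\bullet)$.

For a presheaf $F$ of abelian groups, write $[f,a]\in F(\Dt^n)$ for the element defined by $f$ and $a\in F(U)$. Its $i$-th face is $[f\partial^i,a]$. Let $H_*(F)$ be the homology of the chain complex of $F(\Dt^\bullet)$. Call $F$ \emph{negligible} if the \'etale sheaf associated to $F|_{\Sm}$ is zero. The next result contains Theorem~\ref{thm:A}. The \'etale covers in it serve only for Theorem~\ref{thm:C}.

\begin{thm}\label{thm:vanish}
If $F$ is negligible, then $H_*(F)=0$.
\end{thm}
\begin{proof}
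By normalization, a class in $H_n(F)$ is represented by an element $z=[f,a]$, $a\in F(U)$, all of whose faces are zero. We first arrange that
\begin{itemize}
\item[$(*)$] each face $f\partial^i$ lands in a closed subvariety $Z_i\subset U$ with $a|_{Z_i}=0$.
\end{itemize}
For $n=0$ there are no faces. Let $n>0$. As $[f\partial^i,a]=0$ in a filtered colimit, there are a morphism $h_i:V_i\to U$ and a map $g_i:\Dt^{n-1}\to V_i^{an}$ with $h_ig_i=f\partial^i$ and $h_i^*a=0$. Choose a retraction $r_i:\Dt^n\to\Dt^{n-1}$ of $\partial^i$. Replace $U$, $f$ and $a$ by
$$U\times V_0\times\dots\times V_n,\qquad(f,g_0r_0,\dots,g_nr_n),\qquad\mathrm{pr}_U^*a.$$
This does not change $z$, and $(*)$ now holds for the graphs $Z_i=\{u=h_i(v_i)\}$.

By \cite{Hironaka}, there is a proper surjection $\widetilde U\to U$ with $\widetilde U$ smooth. Since $F$ is negligible, $a$ vanishes on the members $Y_j$ of a finite \'etale cover of $\widetilde U$. Lemma~\ref{lem:lift} applies to
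$$p:Y=\coprod_jY_j\ \sqcup\ \coprod_iZ_i\longrightarrow U.$$
Consider the chain map $\alpha:C_*(U)\to F(\Dt^\bullet)$ given by $s\mapsto[s,a]$. A singular simplex of $Y^{an}$ lies in one of the $Y_j$ or $Z_i$, where $a$ is zero. So $\alpha$ factors through the acyclic complex $C_*(U)/p_*C_*(Y)$. By $(*)$, the simplex $f$ is a cycle in this complex, hence a boundary. Therefore $z=\alpha(f)$ is a boundary.
\end{proof}

The functor $F\mapsto F(\Dt^\bullet)$ is exact, so we obtain:

\begin{cor}\label{cor:iso}
A map $F\to G$ with negligible kernel and cokernel induces an isomorphism $H_*(F)\simeq H_*(G)$.
\end{cor}

\begin{remk}\label{rem:FW}
Theorem~\ref{thm:vanish} is in substance due to Friedlander and Walker \cite[\S2]{FW2}, as is the idea of combining resolution of singularities with cohomological descent. They work with a Grothendieck topology introduced for the purpose. Blanc \cite[Theorem~3.18]{Blanc} proves an analogue for the topological realization of simplicial presheaves, through local model structures and a generalization of proper descent. The simplification here is the step $(*)$. It lets the faces of a cycle be added to the cover, after which one application of Lemma~\ref{lem:lift} bounds the cycle.
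\end{remk}

\subsection{Passage to spectra}\label{subsec:ss}
For a presheaf $M$ of spectra or bispectra on $\Var$, put $\Phi(M)=\diag M(\Dt^\bullet)$. Let $h_*$ be one of the following homology theories: $h_q=\pi_q$ on spectra, or
\begin{equation}\label{eqn:h}
h_q(E)=\pi_qE_n(X)\qquad\text{or}\qquad h_q(E)=E^{a-q,b}(X)
\end{equation}
on bispectra, with $n,a,b$ and $X\in\Sm$ fixed. Each of them commutes with filtered colimits. So the usual spectral sequence of the skeletal filtration of a diagonal (\cite[Proposition~4.21]{JardineBook}, \cite[\S2]{Heller}) takes the form
\begin{equation}\label{eqn:ss}
E^2_{p,q}=H_p\bigl(U\mapsto h_q(M(U))\bigr)\Rightarrow h_{p+q}(\Phi(M)).
\end{equation}
It is natural in $M$ and in $h_*$. It converges strongly, since the filtration is exhaustive and begins at $p=0$. Corollary~\ref{cor:iso} now gives:

\begin{cor}\label{cor:compare}
Let $M\to N$ be a map such that $h_*(M(U))\to h_*(N(U))$ is an isomorphism for all smooth $U$, or more generally has negligible kernel and cokernel as a map of presheaves in $U$. Then $h_*(\Phi(M))\to h_*(\Phi(N))$ is an isomorphism.
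\end{cor}

\section{Construction of homotopy semi-topologization}\label{sec:host}

\subsection{Semi-topologization of bispectra}
We recall the definition from \cite[\S5.1, \S6.2]{KP}. A presheaf $F$ of spectra on $\Sm$ is extended to all varieties by $\bar F(W)=\colim_{g:W\to Y}F(Y)$, where $Y\in\Sm$. For a bispectrum $E$ and $U\in\Var$, define a bispectrum $E^U$ by
$$E^U_n(X)=\bar E_n(U\times X),\qquad\sigma(g,e)=(g\times\mathrm{id}_{\P^1},\sigma e).$$
When $U$ is smooth, this is the $E^U$ of \S\ref{sec:recall}.

\begin{defn}
The \emph{semi-topologization} of $E$ is $E^{\sst}=\Phi(U\mapsto E^U)$. The pull-back maps $E\to E^U$ induce a natural map $E\to E^{\sst}$.
\end{defn}

The functor $\sst$ is composed of colimits and a diagonal. Hence it commutes, up to natural isomorphism, with colimits and with $K\wedge-$ for every pointed simplicial set $K$. In particular, it commutes with suspensions and mapping cones.

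\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $f$ is an object-wise equivalence of bispectra, then so is $f^U$ for every smooth $U$. By Corollary~\ref{cor:compare} for the first theories in \eqref{eqn:h}, so is $f^{\sst}$. Thus $\sst$ descends to an endo-functor of $\sD$. It is triangulated, because it commutes with suspensions and mapping cones. Define
$$\hosst:\ \SH(\C)\xrightarrow{\ R\ }\sD\xrightarrow{\ \sst\ }\sD\xrightarrow{\ L\ }\SH(\C).$$
This is a composite of triangulated functors.

Now let $E$ be B.G. Then $j:E\to RE$ is a stable motivic equivalence of B.G. bispectra. By Lemma~\ref{lem:EU}, $j^U$ induces isomorphisms on all the groups $(-)^{a,b}(X)$ when $U$ is smooth. By Corollary~\ref{cor:compare} for the second theories in \eqref{eqn:h}, so does $j^{\sst}$. Hence the natural map $j^{\sst}:E^{\sst}\to(RE)^{\sst}=\hosst(E)$ is an isomorphism in $\SH(\C)$.
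\end{proof}

\subsection{Further properties}
The rest of the paper concerns Theorem~\ref{thm:C}. The maps $RE\to(RE)^{\sst}$ define a natural transformation $\eta:\mathrm{Id}\to\hosst$.

We shall use the rigidity theorem (\cite[Corollary~0.4]{HY}, \cite[Theorem~1.2]{AD}). It says that if $G\in\SH(\C)$ is killed by a positive integer and $u$ is a closed point of a smooth variety $U$, then the restriction $G^{a,b}(\Spec\mathcal{O}^h_{U,u})\to G^{a,b}(u)$ is an isomorphism.

\begin{prop}\label{prop:more}
$(1)$ If $E$ is local, then so is $E^{\sst}$, and $\hosst(E)^{2n-q,n}(X)\simeq\pi_qE_n^{\sst}(X)$ for $n\ge0$. $(2)$ The functor $\hosst$ commutes with $\Sigma_T$ and with direct sums. $(3)$ For every $E$ and $l\ge1$, the map $\eta_E$ becomes an isomorphism after smashing with the mod $l$ Moore spectrum.
\end{prop}
\begin{proof}
(1) A bispectrum $F$ is local exactly when the natural maps $\pi_qF_n(X)\to F^{2n-q,n}(X)$ are isomorphisms. These are maps between the theories \eqref{eqn:h}, and they are isomorphisms for $F=E^U$ with $U$ smooth. By Corollary~\ref{cor:iso} and \eqref{eqn:ss}, they are isomorphisms for $F=E^{\sst}$.

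(2) The shift $E\mapsto(E_1,E_2,\dots)$ preserves local bispectra and computes $\Sigma_T$ on them (\cite[Theorem~3.9]{Hovey}, \cite[\S3.4]{Jardine}). It commutes with $\sst$, so the first claim follows from (1). A wedge of B.G. bispectra is B.G., and $\sst$ commutes with wedges, so the second follows from Theorem~\ref{thm:B}.

(3) Take $E$ fibrant, let $K$ be a simplicial model of the Moore space $S^1\cup_le^2$, and put $G=K\wedge E$. Then $G$ is B.G., and $K\wedge\eta_E$ is the map $G\to G^{\sst}$. This is $\Phi$ applied to the map from the constant presheaf $G$ to $U\mapsto G^U$. Fix $X\in\Sm$. For smooth $U$, Lemma~\ref{lem:EU} identifies $G^{a,b}(X)\to(G^U)^{a,b}(X)$ with the pull-back
$$(G^X)^{a,b}(\Spec\C)\to(G^X)^{a,b}(U).$$
As $G^X=K\wedge E^X$ is killed by $l^2$, rigidity shows that this map of presheaves in $U$ is bijective on \'etale stalks at closed points. So its kernel and cokernel are negligible, and Corollary~\ref{cor:compare} applies.
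\end{proof}

\begin{remk}\label{rem:Heller}
Applying $\sst$ to a fibrant replacement is the recipe of \cite{KP}, and independently of Heller \cite{Heller}, who works with $T$-spectra. The use of the skeletal spectral sequence in this setting, and the deduction of (3) from rigidity, are found in \cite{Heller}. So is an analogue of (1) under a connectivity hypothesis. Antieau and Heller \cite{AH} identify $\Phi$ with topological realization, and invoke Blanc's theorem to restrict it to smooth schemes.
\end{remk}

\section{Representing semi-topological theories in $\SH(\C)$}\label{sec:rep}

\subsection{Semi-topological $K$-theory}
Let $\sK$ be the presheaf of algebraic $K$-theory spectra on $\Var$. By definition (\cite{FW0}), $K^{\sst}_q(X)=\pi_q\Phi(U\mapsto\sK(U\times X))$. Take $\KGL$ fibrant. Its term $\KGL_0$ is linked to $\sK|_{\Sm}$ by a chain of object-wise equivalences (\cite[\S6.2]{Voevodsky}; see \cite[Proposition~3.2]{AH} for the statement with spectra).

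\begin{prop}\label{prop:K}
For $X\in\Sm$ and $q\in\Z$, we have $\hosst(\KGL)^{-q,0}(X)\simeq K^{\sst}_q(X)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:more}(1), the left side is $\pi_q\Phi(U\mapsto\overline{\KGL}_0(U\times X))$. The above chain and the canonical map $\overline{\sK|_{\Sm}}\to\sK$ link $\overline{\KGL}_0$ to $\sK$ by maps that are equivalences on smooth varieties. Apply Corollary~\ref{cor:compare}.
\end{proof}

\subsection{Morphic cohomology}
Let $\Z^{FS}(n)$ be the Friedlander--Suslin complex $X\mapsto z_{\rm equi}(\A^n,0)(X\times\Delta^\bullet)$, viewed as a presheaf of Eilenberg--MacLane spectra. For $X$ smooth and quasi-projective, the morphic cohomology $L^nH^{2n-q}(X)$ is $\pi_q$ of its semi-topologization at $X$ (\cite[Corollary~3.5]{FW2}). Take $\HZ$ fibrant. Its term $\HZ_n$ is linked to $\Z^{FS}(n)$ by maps that are equivalences on smooth quasi-projective varieties (\cite[\S6.1]{Voevodsky}, \cite[\S8]{FV}).

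\begin{prop}\label{prop:M}
For $X$ smooth and quasi-projective, $n\ge0$ and $m\in\Z$, we have $\hosst(\HZ)^{m,n}(X)\simeq L^nH^m(X)$.
\end{prop}
\begin{proof}
The maps just mentioned are equivalences on $U\times X$ for $U$ smooth and affine. Hence they induce maps of homotopy presheaves in $U$ with negligible kernels and cokernels. Apply Corollary~\ref{cor:compare} and Proposition~\ref{prop:more}(1).
\end{proof}

As in \cite{KP}, this formula serves as the definition of $L^nH^m(X)$ when $X\in\Sm$ is not quasi-projective.

\section{The spectral sequence for semi-topological cobordism}\label{sec:MGL}

As in \cite{KP} and \cite{Heller}, we apply $\hosst$ to the slice tower $\cdots\to f_1\MGL\to f_0\MGL=\MGL$. We use three known facts.
\begin{itemize}
\item[(a)] The cone of $f_{r+1}\MGL\to f_r\MGL$ is $\Sigma_T^r\HZ\otimes\bL^{-r}$ (Hopkins--Morel; \cite[Theorem~4.7]{Spitzweck}, \cite[Theorem~8.5]{Hoyois}).
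\item[(b)] The object $f_r\MGL$ is $r$-connective for the homotopy $t$-structure (\cite[Lemma~8.11]{Hoyois}).
\item[(c)] There is an isomorphism $\MGL_\Q\simeq\bigoplus_{k\ge0}\Sigma_T^k\HQ\otimes\bL^{-k}$ (\cite[\S10]{NSO}).
\end{itemize}
Convergence comes from the following bound.

\begin{lem}\label{lem:conn}
If $E\in\SH(\C)$ is $r$-connective and $X\in\Sm$, then $\hosst(E)^{a,b}(X)=0$ whenever $a-b>\dim X-r$.
\end{lem}
\begin{proof}
Take $E$ fibrant. By \eqref{eqn:ss} and Theorem~\ref{thm:vanish}, it suffices to show that $U\mapsto(E^U)^{c,b}(X)$ is negligible for all $c\ge a$. On $\Sm$ this presheaf is $(E^X)^{c,b}$, by Lemma~\ref{lem:EU}. By a theorem of Morel (\cite[Theorem~2.7]{Hoyois}), its Nisnevich sheaf is zero if its stalks at all finitely generated fields $k\supset\C$ are zero. Such a stalk is $(E_k)^{c,b}(X_k)$, where the base change $E_k\in\SH(k)$ is $r$-connective (\cite[Lemma~2.2, Appendix~A]{Hoyois}). Over a field, an $r$-connective spectrum has no cohomology on $X_k$ in the range $c-b>\dim X-r$ (\cite[Corollary~2.4]{Hoyois}).
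\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Representability is Propositions~\ref{prop:K} and~\ref{prop:M}. The statement on finite coefficients is Proposition~\ref{prop:more}(3).

Since $\hosst$ is triangulated, the groups $\hosst(f_r\MGL)^{m,n}(X)$ belong to an exact couple. By (a) and Propositions~\ref{prop:more}(2) and~\ref{prop:M}, its other terms are $L^{n+r}H^{m+2r}(X)\otimes\bL^{-r}$, and its differential sends $(m,r)$ to $(m+1,r+1)$. Setting $q=-r$ and $p=m+r$ gives the stated $E_2$-page. By (b) and Lemma~\ref{lem:conn}, $\hosst(f_r\MGL)^{m,n}(X)=0$ for $r>\dim X+n-m$. So the spectral sequence converges strongly, with a finite filtration in each degree.

The functors $f_r$ and $\hosst$ are triangulated and preserve direct sums, and $\Sigma^\infty X_+$ is compact. Hence tensoring the exact couple with $\Q$ gives the exact couple of the tower $\hosst(f_r(\MGL_\Q))$. By (a), $\HQ$ is its own zeroth slice, so $f_r(\MGL_\Q)$ is the sum of the terms with $k\ge r$ in (c). The maps of this tower are therefore split monomorphisms, and they remain so after applying $\hosst$. Thus all differentials vanish rationally.
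\end{proof}

\end{document}
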